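# A short proof that non-Carnot Heintze groups have pointed boundary spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco Piaggio proved that the self quasi-isometries of a purely real Heintze group that is not of Carnot type fix the special boundary point and preserve a coset foliation of its complement. His proof uses a localized Orlicz cohomology. We prove the full theorem directly from the Morse lemma, the leading term of a matrix exponential, and Fubini's theorem.

## 1. Introduction

Let $N$ be a nontrivial connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak n$. Let $\alpha$ be a derivation of $\mathfrak n$ whose eigenvalues are real and positive. The group $G=N\rtimes_\alpha\mathbb R$ is called a *purely real Heintze group*. With a left-invariant Riemannian metric it is Gromov hyperbolic [H], and its boundary is the sphere $N\cup\{\infty\}$.

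Let $\mu$ be the smallest eigenvalue of $\alpha$, let $E$ be its generalized eigenspace, and let $m$ be the largest size of a Jordan block for $\mu$. Put
$$V=(\alpha-\mu)^{m-1}E\neq\{0\}.$$
This is the span of the $\mu$-eigenvectors belonging to the Jordan blocks of size $m$. Let $H$ be the connected subgroup of $N$ whose Lie algebra is generated by $V$; it is denoted $H_1$ in [C]. The group $G$ is of *Carnot type* if $\ker(\alpha-\mu)$ generates $\mathfrak n$. If it is not, then $H\ne N$.

**Theorem** (Carrasco Piaggio [C, Theorem 1.1]). *Let $G$ be a purely real Heintze group that is not of Carnot type, and let $f$ be the boundary homeomorphism of a self quasi-isometry of $G$. Then $f(\infty)=\infty$, and $f(xH)=f(x)H$ for every $x\in N$.*

**Previous work.** The first assertion is the non-Carnot case of the pointed sphere conjecture [Co]. Pansu proved it for diagonalizable $\alpha$ [P, Corollary 6.9]. The case of abelian $N$ is due to Shanmugalingam and Xie [SX] and Xie [X1, X2]; the last two papers use Kleiner's $Q$-variation.

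The only proof of the general theorem that I know of is that of [C], which follows an idea of Tessera. It establishes the quasi-isometry invariance of Orlicz cohomology, identifies the degree one cohomology with an Orlicz–Besov space, and localizes both at a boundary point. It then computes critical exponents from the asymptotic singular value decomposition of the exponential of a Jordan block. Later papers such as [CS, KLN] use the theorem as an input. There is an elementary argument for a related foliation in [CS, §5], but it concerns bi-Lipschitz maps, and the bi-Lipschitz property of boundary maps is itself deduced from the theorem.

**What is new.** The contribution of this note is the proof. It uses no cohomology, invariant function spaces, moduli of curves or covering theorems, and it treats diagonalizable and non-diagonalizable derivations alike. It rests on one estimate for mean oscillations, Lemma 3.

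Here is the idea. Let $B_t$ be the image of the unit ball under $e^{-t\alpha}$, and let $a_t=\|e^{-t\alpha}\|$. For large $t$, the ellipsoid $B_t$ lies within $o(a_t)$ of an ellipsoid in $V$ whose axes are all comparable to $a_t$. We use this twice. In the source, a segment in a direction of $V$ can be approximated by $O(1/a_t)$ equal steps taken from $B_t$. In the target, the image of such a step moves only $o(a_t)$ across the cosets of $H$, on average over its starting point. So the total movement across the cosets is zero.

Several ideas are borrowed. Following a segment by chains of sheared cells, and then sending a line to infinity, come from Kleiner's argument for the $2\times2$ Jordan block, presented in [X1, §3]. Functions on $N/H$ serve as test functions in [C]. Controlling oscillation by the volume of the image is the classical method for proving that quasiconformal maps are absolutely continuous on lines [V, §31].

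## 2. Notation and standard facts

Identify $N$ with $\mathfrak n$ by the exponential map, and write the group product as $x\cdot y$. Scalars and linear maps are applied before this product. The identity is $0$, the inverse of $x$ is $-x$, and $rX\cdot r'X=(r+r')X$. Lebesgue measure, written $|\cdot|$, is invariant under left and right translations. The subgroup $H$ is closed and contains $V$. See [CG, §1.2].

Fix a Euclidean norm on $\mathfrak n$, with closed unit ball $B$, and normalize the measure by $|B|=1$. Put
$$A_t=e^{-t\alpha},\qquad a_t=\|A_t\|,\qquad B_t=A_tB .$$
Each $A_t$ is both a linear map and an automorphism of $N$. We have $B_t^{-1}=B_t$ and $|B_t|=\det A_t=e^{-t\operatorname{tr}\alpha}$. The product of $G$ is $(x,t)(y,s)=(x\cdot A_ty,\,t+s)$, and we write $1$ for its identity.

We use two standard facts about the boundary.

**(F1)** The boundary $\partial G$ is the one-point compactification $N\cup\{\infty\}$. Left translation by $(x,t)$ fixes $\infty$ and acts on $N$ by $y\mapsto x\cdot A_ty$. See [H, Co].

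**(F2)** Quasi-isometries induce homeomorphisms of $\partial G$, compatibly with composition. Fix a visual metric $d$ on $\partial G$ based at $1$. If $\varphi$ is the boundary map of an $(L,L')$-quasi-isometry that fixes $1$, then
$$d(\varphi(\xi),\varphi(\eta))\ge c\,d(\xi,\eta)^L\qquad(\xi,\eta\in\partial G),\tag{1}$$
where $c>0$ depends only on $L$, $L'$, $G$ and $d$.

For (F2) see [BH, Chapter III.H] or [GH, Chapters 5 and 7]. To recall why (1) holds, let $\Delta(\xi,\eta)$ be the distance from $1$ to a geodesic joining $\xi$ and $\eta$. Then $d$ is comparable to $e^{-\kappa\Delta}$ for some $\kappa>0$, and the Morse lemma gives $\Delta(\varphi(\xi),\varphi(\eta))\le L\Delta(\xi,\eta)+\text{const}$.

## 3. The proof

Fix a quasi-isometry $F:G\to G$ with boundary map $f$, and put
$$p=f^{-1}(\infty),\qquad U=N\setminus\{p\}.$$
Thus $f$ maps $U$ continuously into $N$. The letter $C$ denotes constants that may change from line to line. They never depend on the variables $s,t,x,b$ below.

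**Lemma 1.**

(a) *As $t\to+\infty$, we have $a_t\to0$, and $A_t/a_t$ converges to a linear map $P$ with image $V$.*

(b) *For all real $s$ and $t$, we have $a_s\le Ca_t\,(1+|B_s|/|B_t|)$.*

*Proof.* (a) On the generalized eigenspace of an eigenvalue $\lambda$, the map $A_t$ is the finite sum $e^{-\lambda t}\sum_j(-t)^j(\alpha-\lambda)^j/j!$. The dominant term has $\lambda=\mu$ and $j=m-1$. Hence
$$A_t=\frac{(-t)^{m-1}e^{-\mu t}}{(m-1)!}\Big((\alpha-\mu)^{m-1}\Pi+o(1)\Big),$$
where $\Pi$ is the projection onto $E$ along the other generalized eigenspaces. The map $(\alpha-\mu)^{m-1}\Pi$ has image $V\neq\{0\}$, so (a) follows.

(b) The matrices $A_r$ with $r\ge0$ are uniformly bounded, and so are their adjugates. Cramer's rule $A_{-r}=(\det A_{-r})\operatorname{adj}A_r$ then gives $a_{-r}\le C\det A_{-r}$ for $r\geq 0$. So $a_r\le C(1+\det A_r)$ for every real $r$. Now use $a_s\le a_ta_{s-t}$ and $\det A_{s-t}=|B_s|/|B_t|$. ∎

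The next lemma is the familiar fact that boundary maps send small balls to roughly round sets. We prove it in the form we need.

**Lemma 2.** *Let $K\subset U$ be compact. There are constants $R$ and $C$ such that, for all large $t$ and all $x\in K$, some $s=s(x,t)$ satisfies*
$$f(x\cdot B_t)\subset f(x)\cdot RB_s\qquad\text{and}\qquad |B_s|\le C\,|f(x\cdot B_t)|.$$
*Moreover, $s(x,t)\to+\infty$ as $t\to+\infty$, uniformly in $x\in K$.*

*Proof.* Put $g=(x,t)$ and define $s$ by $F(g)=(y,s)$. The quasi-isometry $h\mapsto F(g)^{-1}F(gh)$ fixes $1$ and has the same constants as $F$. So its boundary map $\varphi=F(g)^{-1}\circ f\circ g$ satisfies (1) with constants independent of $x$ and $t$.

The point $\varphi^{-1}(\infty)=g^{-1}p$ is either $\infty$ or $A_t^{-1}(x^{-1}\cdot p)$. In the second case its norm is at least $\|x^{-1}\cdot p\|/a_t$, which exceeds $2$ for all $x\in K$ once $t$ is large. In both cases its $d$-distance from $B$ has a fixed positive lower bound. By (1), so does the distance from $\infty$ to $\varphi(B)$. Thus $\varphi(B)$ lies in a fixed compact set $D\subset N$.

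Similarly, $0$ is at positive distance from $\partial G\setminus B$. By (1) and the surjectivity of $\varphi$, the set $\varphi(B)$ contains a $d$-ball of a fixed radius $r>0$. Fix a finite cover of $\partial G$ by nonempty open sets of diameter less than $r$. Then $\varphi(B)$ contains one of them, so $|\varphi(B)|\ge1/C$.

By (F1), we have $f(x\cdot A_tb)=y\cdot A_s\varphi(b)$ for $b\in B$. Therefore
$$f(x)^{-1}\cdot f(x\cdot B_t)\subset A_s(D^{-1}\cdot D),\qquad |f(x\cdot B_t)|=|B_s|\,|\varphi(B)|.$$
Choosing $R$ with $D^{-1}\cdot D\subset RB$ gives the two estimates. Finally, $|f(x\cdot B_t)|\to0$ uniformly on $K$, because $f$ is uniformly continuous near $K$. Hence $|B_s|\to0$, that is, $s\to+\infty$, uniformly on $K$. ∎

**Lemma 3.** *Let $u:N\to\mathbb R$ be smooth and constant on each left coset of $H$, and let $v=u\circ f:U\to\mathbb R$. For every compact $K\subset U$,*
$$\sup_{b\in B_t}\int_K|v(x\cdot b)-v(x)|\,dx=o(a_t)\qquad\text{as }t\to+\infty .$$

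*Proof.* Let $t$ be large, $x\in K$ and $b\in B_t$. By Lemma 2, we can write $f(x\cdot b)=f(x)\cdot A_sY$ with $s=s(x,t)$ and $\|Y\|\le R$. Since $a_sPY\in V\subset H$, we have
$$v(x\cdot b)-v(x)=u\big(f(x)\cdot A_sY\big)-u\big(f(x)\cdot a_sPY\big).$$
The smooth function $(y,z)\mapsto u(y\cdot z)$ is Lipschitz on bounded sets, and $s\to+\infty$ uniformly. So Lemma 1(a) gives
$$|v(x\cdot b)-v(x)|\le C\|A_s-a_sP\|\le\varepsilon_t\,a_s,\tag{2}$$
where $\varepsilon_t\to0$ does not depend on $x$ or $b$. We eliminate $s$ using Lemma 1(b) and the volume estimate of Lemma 2:
$$|v(x\cdot b)-v(x)|\le C\varepsilon_t\,a_t\left(1+\frac{|f(x\cdot B_t)|}{|B_t|}\right).\tag{3}$$

Apply Fubini's theorem to the compact set $\{(x,y):x\in K,\ y\in f(x\cdot B_t)\}$. For a pair in this set, $y\in f(K\cdot B_t)$ and $x\in f^{-1}(y)\cdot B_t$. Hence
$$\int_K\frac{|f(x\cdot B_t)|}{|B_t|}\,dx\le|f(K\cdot B_t)|\le C,$$
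since $K\cdot B_t$ lies in a fixed compact subset of $U$ for large $t$. Integrating (3) over $K$ proves the lemma. ∎

**Lemma 4.** *Let $X\in V$, and suppose that the segment $\{x_0\cdot rX:0\le r\le1\}$ lies in $U$. Then $f(x_0\cdot X)\in f(x_0)\cdot H$.*

*Proof.* Smooth functions separate the points of the manifold $N/H$. So it suffices to prove $v(x_0\cdot X)=v(x_0)$ for each $v$ as in Lemma 3.

Write $X=\ell PZ$ with $Z\in B$ and $\ell>0$. Put
$$b_t=A_tZ\in B_t,\qquad k_t=\lfloor\ell/a_t\rfloor .$$
By Lemma 1(a), $k_tb_t\to X$. Let $K\subset U$ be a compact neighbourhood of the segment. If $W$ is a small enough closed Euclidean ball about $x_0$, then $W\cdot jb_t\subset K$ for all large $t$ and all $0\le j\le k_t$. The triangle inequality, right invariance of the measure, and Lemma 3 give
$$\int_W|v(x\cdot k_tb_t)-v(x)|\,dx\ \le\ \sum_{j=0}^{k_t-1}\int_{W\cdot jb_t}|v(x\cdot b_t)-v(x)|\,dx\ \le\ k_t\,o(a_t)\longrightarrow0 .$$
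As $v$ is uniformly continuous on $K$, the left side tends to $\int_W|v(x\cdot X)-v(x)|\,dx$. This integrand is continuous, so it vanishes on $W$, and in particular at $x_0$. ∎

**Proof of the Theorem.** Suppose that $z=f(\infty)$ lies in $N$. Then $p\in N$ and $f(U)=N\setminus\{z\}$. Fix a nonzero $X\in V$, and let $x\in U$. The two half-lines $\{x\cdot rX:r\ge0\}$ and $\{x\cdot rX:r\le0\}$ meet only at $x$, so one of them avoids $p$. By Lemma 4, its image lies in $f(x)\cdot H$, which is closed in $N$. The half-line tends to $\infty$, so its image tends to $z$. Therefore $z\in f(x)\cdot H$, that is, $f(x)\in z\cdot H$. Since $x\in U$ was arbitrary, $z\cdot H=N$. This contradicts $H\ne N$.

Hence $f(\infty)=\infty$ and $U=N$. The set
$$S=\{h\in N:\ f(x\cdot h)\cdot H=f(x)\cdot H\ \text{ for all }x\in N\}$$
is a closed subgroup of $N$. By Lemma 4 it contains the subspace $V$. So its Lie algebra contains $V$, and therefore $S\supset H$. This says that $f(x\cdot H)\subset f(x)\cdot H$ for all $x$. The same argument applies to $f^{-1}$, which is the boundary map of a quasi-inverse of $F$, and gives the reverse inclusion. ∎

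## 4. Complement: two different groups

The argument also recovers the version of the theorem for two groups, which is likewise known from [C]. Primes refer to a second purely real Heintze group $G'$. Multiplying $\alpha'$ by a positive number does not change the isomorphism type of $G'$, so we may assume $\operatorname{tr}\alpha'=\operatorname{tr}\alpha$.

**Corollary.** *With this normalization, let $f$ be the boundary map of a quasi-isometry $G\to G'$. Then $\mu=\mu'$ and $m=m'$. If $G'$ is not of Carnot type, then neither is $G$, and we have $f(\infty)=\infty$ and $f(xH)=f(x)H'$ for all $x\in N$.*

*Proof.* Fact (F2) holds for quasi-isometries $G\to G'$ that send $1$ to $1$. So Lemma 2 holds, with the same proof, with $B'_s$ in place of $B_s$. Our normalization gives $|B'_s|=|B_s|$. Consequently, whenever a continuous $v$ satisfies the bound $|v(x\cdot b)-v(x)|\le\varepsilon_ta_s$ of (2) on compact subsets of $U$, the rest of the proofs of Lemmas 3 and 4 applies unchanged. It shows that $v$ is constant on segments in $U$ with direction in $V$.

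Suppose that $a'_s=o(a_s)$. For every smooth $u$ on $N'$, the function $v=u\circ f$ then satisfies $|v(x\cdot b)-v(x)|\le Ca'_s\le\varepsilon_ta_s$. So $f$ is constant on these segments, which contradicts its injectivity. By symmetry, $a_s=o(a'_s)$ is also impossible. Since $a_s$ and $a'_s$ are comparable to $s^{m-1}e^{-\mu s}$ and $s^{m'-1}e^{-\mu's}$ for large $s$, we get $\mu=\mu'$ and $m=m'$.

It follows that $\|A'_s-a'_sP'\|=o(a_s)$. So the bound of (2) holds whenever $u$ is smooth and constant on the left cosets of $H'$, and Lemma 4 holds with $H'$ in place of $H$. If $G'$ is not of Carnot type, the proof of the Theorem now gives $f(\infty)=\infty$ and $f(xH)\subset f(x)H'$. In particular $H\ne N$, so the same argument applies to $f^{-1}$ and gives equality. Finally, $G$ is not of Carnot type. Otherwise $\mathfrak n$ would be spanned by iterated brackets of $\mu$-eigenvectors, so $\alpha$ would be diagonalizable, $V$ would be $\ker(\alpha-\mu)$, and $H$ would be $N$. ∎
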